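\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\Rep}{\mathcal{R}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Jsharp}{J^{\sharp}}
\DeclareMathOperator{\Tait}{Tait}
\DeclareMathOperator{\rank}{rank}

\title{Neck-cutting and the deformed instanton homology of planar webs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Kronheimer and Mrowka showed that the Tait colorings of a planar web
are counted by the rank of its instanton homology with local
coefficients. We give a short proof that uses neither exact triangles
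nor excision.
\end{abstract}

\section{Introduction}

\subsection{Statement of the result}

In \cite{KM-Tait}, Kronheimer and Mrowka defined an $\SO(3)$ instanton
homology for \emph{webs}: trivalent graphs embedded in $\R^{3}$, with
vertexless circles allowed. In \cite{KM-def}, they twisted it by a
local system $\Gamma$ to obtain a module $\Jsharp(K;\Gamma)$ over
\[
      R=\F[T_{1}^{\pm1},T_{2}^{\pm1},T_{3}^{\pm1}], \qquad \F=\Z/2 .
\]
Let $\Tait(K)$ be the number of ways to color the edges of $K$ with
three colors so that all three appear at every vertex. The main result
of \cite{KM-def} is the following.

\begin{theorem}\label{thm:main}
For every web $K\subset\R^{2}\subset\R^{3}$, we have
\[
      \rank_{R}\Jsharp(K;\Gamma)=\Tait(K).
\]
\end{theorem}

The original proof depends on two substantial theorems, each in a
version with local coefficients: the skein exact triangle of
\cite{KM-tri} and the excision theorem of \cite{KM-Tait}. The more
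recent $\SU(3)$ analogue \cite{KM-SU3} is also proved with exact
triangles. Here we derive Theorem~\ref{thm:main} directly from the
construction of the homology and its cobordism maps. What we assume
about that construction is stated in sections~\ref{sec:summary} and
\ref{sec:foams}. We assume none of the relations or calculations of
\cite{KM-def}.

\subsection{Ingredients of the proof}

There are three observations. The first replaces excision. The
homology is defined by adding an auxiliary theta graph $\theta$ to the
web, and the link of a point on a seam of $[0,1]\times\theta$ is again
a theta graph. Any $4$-ball in a cobordism can therefore be enlarged
so that its boundary has its own copy of $\theta$. The composition law
then shows that a relation between foams in a ball holds wherever the
ball is placed.

The second replaces the exact triangle. A band move followed by its
reverse adds a tube to the product cobordism. By a neck-cutting
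relation, the tube acts as
\[
       P+u_{e}^{2}+u_{e}u_{f}+u_{f}^{2},
\]
where $u_{e}$ and $u_{f}$ are the operators of the edges joined by the
band, and $P$ is the evaluation of a sphere with four dots. Since
$P\ne0$, the band move is invertible over the field of fractions on
the summands where $u_{e}=u_{f}=0$.

The third is that band moves alone reduce the theorem to the case of
\emph{necklaces}, which are circles with bigons inserted. Their
homology can be read off from flat connections, and the same
calculation underlies the neck-cutting relation. Non-flat instantons
are counted only once, to see that $P\neq0$.

\subsection{Remarks on earlier work}

The decomposition by edge operators, its indexing by $1$-sets, and the
plan of simplifying the edges of a $1$-set all come from
\cite{KM-def}. So does the moduli space in section~\ref{sec:sphere}.
That section is a shortened form of the calculation in
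\cite[section~4]{KM-def}: we need only one closed evaluation, rather
than an identity between operators. The method of
Proposition~\ref{prop:necklace}, which compares a Morse bound with a
triangular pairing, is applied to small webs in \cite{KM-Tait,KM-def}.

Neck-cutting for foams is due to Khovanov \cite{Kh}, and is proved for
the undeformed instanton homology in \cite{KM-Tait} by excision. Our
formula is the case $(E_{1},E_{2},E_{3})=(0,P,0)$ of the relation in
the combinatorial theories of \cite{MV,KR}. Khovanov and Robert
\cite{KR} prove a combinatorial counterpart of Theorem~\ref{thm:main}
after inverting $E_{1}E_{2}+E_{3}$, an element which vanishes in our
case. The idea that saddles become invertible on the eigenspace of a
simple root is familiar from Lee's theory \cite{Lee,BM}.

\section{Instanton homology and local relations}

\subsection{Summary of the construction}\label{sec:summary}

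We follow \cite[sections 2--3]{KM-Tait} and the definition in
\cite{KM-def}. A web $K$ is enlarged to $K\sqcup\theta\subset S^{3}$,
where $\theta$ is a standard theta graph in a ball $U$ about $\infty$.
This is the singular set of an orbifold with cone angle $\pi$ along
the edges. One considers orbifold $\SO(3)$ connections, in rank-$3$
bundles $E$, whose limiting holonomy around each edge is a half-turn.
Along an edge, $E$ is the sum of the \emph{axis} of the half-turn and
the perpendicular plane. The three axes at a vertex are mutually
perpendicular.

The connections are \emph{marked}, meaning that $E$ is given a spin
structure over $U\setminus\theta$. A marked connection has no
non-trivial automorphisms. The marking lifts the holonomy around an
oriented meridian of $\theta$ to an element of order $4$ in $\SU(2)$,
which is a unit vector on the axis. It therefore orients the
perpendicular plane bundle $N_{m}$ along the $m$th edge of $\theta$.
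At the two vertices $N_{m}$ is trivialized by the other axes, so it
has a holonomy $h_{m}\in\R/\Z$ along the edge.

The module $\Jsharp(K;\Gamma)$ is the Floer homology with coefficients
in the local system whose fiber is
$T_{1}^{h_{1}}T_{2}^{h_{2}}T_{3}^{h_{3}}R$. Thus an anti-self-dual
solution on a cylinder or cobordism is counted with the \emph{weight}
\begin{equation}\label{eq:weight}
    T_{1}^{l_{1}}T_{2}^{l_{2}}T_{3}^{l_{3}},
    \qquad l_{m}=\int_{D_{m}}e(N_{m}),
\end{equation}
where $D_{m}$ is the face swept out by the $m$th edge of $\theta$, and
$e(N_{m})$ is the Euler form. Reversing the orientation of $D_{m}$
reverses its meridian and hence $N_{m}$, so $l_{m}$ involves no
choice. Other sign conventions invert some of the $T_{m}$ and do not
affect ranks.

Let $Q$ be the field of fractions of $R$, and put
\[
       J(K)=\Jsharp(K;\Gamma)\otimes_{R}Q .
\]
Our task is to compute $\dim J(K)$. On $(S^{3},\theta)$ there is just
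one marked flat connection, and it is non-degenerate, so
$J(\emptyset)=Q$. In general, let $G_{K}$ be the quotient of
$\pi_{1}(\R^{3}\setminus K)$ by the squares of the meridians. The
marked flat connections form the space $\Rep(K)$ of homomorphisms
$G_{K}\to\SO(3)$ taking meridians to half-turns. We do not divide by
conjugation, because $\theta$ supplies a frame. Correspondingly, the
kernel of the Hessian of the Chern--Simons functional is the space of
cocycles $Z^{1}(G_{K};\R^{3})$. There are two standard consequences.

\begin{itemize}
\item[(A)] If a $2$-sphere meets $K$ transversely in a single point,
  then $\Rep(K)$ is empty, so $J(K)=0$.
\item[(B)] Suppose $\Rep(K)$ is a manifold whose dimension everywhere
  equals that of $Z^{1}$. Then $\dim J(K)$ is at most the number of
  critical points of any Morse function on $\Rep(K)$, because a small
  multiple of that function extends to a holonomy perturbation.
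\end{itemize}

\subsection{Foams and dots}\label{sec:foams}

Our foams consist of faces meeting in threes along seams; we never
need tetrahedral points. A foam $\Sigma\subset[0,1]\times\R^{3}$ from
$K$ to $K'$ defines a map $J(\Sigma):J(K)\to J(K')$, depending only on
its isotopy class. The map counts weighted solutions on the orbifold
with singular set $\Sigma\sqcup([0,1]\times\theta)$ and cylindrical
ends. A closed foam thus has an evaluation $\langle\Sigma\rangle\in Q$.

The axis at a point $x$ of a face defines a real line bundle $\LL_{x}$
on the space of connections. A \emph{dot} at $x$ means that we cut
down the moduli spaces by a generic section of $\LL_{x}$. The section
is taken to depend only on the restriction of the connection to a
compact region disjoint from the seams. Dots may be moved within their
faces. Placing a dot on the face $[0,1]\times e$ of the product foam
defines an operator $u_{e}$ on $J(K)$, and these operators commute.

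We use the gluing, index and compactness theorems in the following
form.

\begin{itemize}
\item[(C)] Cut the cobordism along disjoint separating $3$-spheres,
  each of which is a marked orbifold of the form
  $(S^{3},L\sqcup\theta)$. Counting solutions on the pieces gives
  multilinear maps whose composite is $J(\Sigma)$.
\item[(D)] For a closed foam $\Sigma$ lying in a hyperplane of
  $\R^{4}$, the moduli space of action $\kappa$ has formal dimension
  $8\kappa+\chi(\Sigma)$ \cite[Proposition~2.6]{KM-Tait}. Solutions
  have $\kappa\ge0$, with equality only if they are flat. A bubble has
  action at least $1/4$ on a seam, and at least $1/2$ elsewhere.
\end{itemize}

For (C), one needs marked connections that agree on a cut to glue in
exactly one way. This holds because they have no automorphisms there
and $U\setminus\theta$ is connected. The weights add nothing to the
proofs of these properties of the cobordism maps. Those proofs count
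the ends of $1$-dimensional moduli spaces, in which no bubbling occurs
because a bubble costs at least two dimensions, and the weight
\eqref{eq:weight} is locally constant and multiplicative under gluing.
Compare \cite[section~2.4]{KM-BN}.

\begin{lemma}\label{lem:vertex}
The operators of the three edge-ends at a vertex satisfy
$u_{1}+u_{2}+u_{3}=0$.
\end{lemma}

\begin{proof}
The section defining $u_{i}$ orients the line $\LL_{i}$ at each
critical point. Along the translates of a trajectory of index $1$, it
has an odd number of zeros exactly when the orientations at the two
ends disagree. So $u_{i}$ is represented by the weighted count of the
trajectories for which they disagree. Any other choice of orientations
gives the same operator on homology, since it changes this chain map
by $\partial H+H\partial$ with $H$ diagonal.

The three axes at the vertex span an oriented $3$-space, so
$\LL_{1}\otimes\LL_{2}\otimes\LL_{3}$ is trivial. Choose the
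orientations compatibly with a trivialization. Each trajectory is then
counted by an even number of the $u_{i}$.
\end{proof}

\subsection{Relations in a ball}

Let $\Sigma_{1},\dots,\Sigma_{r}$ be dotted foams from $K$ to $K'$
which agree outside a $4$-ball $B$ and meet $\partial B$ in a web $L$.
Taking a point of $\partial B\setminus L$ as $\infty$, we regard
$\Phi_{i}=\Sigma_{i}\cap B$ as a foam from $\emptyset$ to $L$.

\begin{lemma}\label{lem:local}
If $\sum a_{i}J(\Phi_{i})=0$ with $a_{i}\in Q$, then
$\sum a_{i}J(\Sigma_{i})=0$.
\end{lemma}

\begin{proof}
Let $B'$ be a small ball centered on a seam of $[0,1]\times\theta$.
Its boundary is a copy of $(S^{3},\theta)$. Join $B'$ to the chosen
point of $\partial B$ by an arc which misses the singular set and
leaves the marking region once. Let $B''$ be a regular neighborhood of
the two balls and the arc. Then $\partial B''$ is the marked orbifold
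$(S^{3},L\sqcup\theta)$.

Cut along $\partial B'$ and $\partial B''$. The piece between the two
cuts is the cobordism which defines $J(\Phi_{i})$. Its marking region
differs from the standard one only by a neighborhood of an arc of
non-singular points, across which spin structures extend uniquely. The
other two pieces do not depend on $i$. The inner one gives an element
$c\in J(\emptyset)$, and the outer one gives a map
$\mu:J(K)\otimes J(L)\to J(K')$. By (C),
\[
      J(\Sigma_{i})(x)=\mu\bigl(x\otimes J(\Phi_{i})(c)\bigr),
\]
and this expression is linear in $J(\Phi_{i})$.
\end{proof}

\section{The neck-cutting relation}

\subsection{The case of necklaces}

Take a round sphere in $\R^{3}$, and attach $k\ge0$ disjoint blisters
to its outside. By a blister we mean a disk attached along a small
circle centered on the equator, symmetric about the equatorial plane.
The resulting foam meets that plane in the \emph{necklace} $L_{k}$, a
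circle with $k$ bigons inserted. In particular, $L_{0}$ is the unknot.
In a Tait coloring of $L_{k}$, the edges outside the bigons all have
the same color, so $\Tait(L_{k})=3\cdot2^{k}$.

Let $L$ be a split union of necklaces, placed side by side in the
plane, and let $\Sigma$ be the corresponding union of blistered
spheres. With height as the time coordinate, the lower half of
$\Sigma$ gives an element $v\in J(L)$ and the upper half gives a
functional $\varepsilon:J(L)\to Q$.

\begin{proposition}\label{prop:necklace}
For a split union of necklaces, $\dim J(L)=\Tait(L)$, and $J(L)$ is
spanned by the elements $pv$, where $p$ is a monomial in the edge
operators. If $L$ is an unlink, the monomials of degree at most $2$ in
each variable give a basis.
\end{proposition}

\begin{proof}
Suppose first that $L=L_{k}$. By van Kampen's theorem, the fundamental
groups of $\R^{3}\setminus L$ and $\R^{4}\setminus\Sigma$ are the same
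free group. It has one generator for each bounded region of the plane:
$a$ for the central region and $b_{1},\dots,b_{k}$ for the bigons. In
both cases the meridians are $a$, $b_{j}$ and $ab_{j}^{-1}$, so
\[
    G_{L}=\langle\, a,b_{1},\dots,b_{k} \mid
           a^{2}=b_{j}^{2}=1,\ ab_{j}=b_{j}a\,\rangle .
\]
A point of $\Rep(L)$ consists of a line $\ell\subset\R^{3}$, the axis
of $a$, and lines $\ell_{j}\perp\ell$, the axes of the $b_{j}$. Thus
$\Rep(L)$ is an $(\RP^{1})^{k}$-bundle over $\RP^{2}$, of dimension
\[
        d=k+2=\chi(\Sigma).
\]
A cocycle $z$ satisfies $z(a)\perp\ell$ and
$(1-a)z(b_{j})=(1-b_{j})z(a)$. It is therefore determined by $z(a)$
and the components of the $z(b_{j})$ along $\ell$, and so
$\dim Z^{1}=d$.

There is a Morse function on $\Rep(L)$ with $3\cdot 2^{k}$ critical
points: pull back one with three critical points from $\RP^{2}$, and
perturb it along the three critical tori. By the Leray--Hirsch
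theorem, $H^{*}(\Rep(L);\F)$ has a basis of $3\cdot2^{k}$ monomials in
the first Stiefel--Whitney classes of $\ell$ and the $\ell_{j}$. These
are the classes that define dots.

For a split union, the groups form a free product and the
representation spaces multiply. So in general we have
$\dim\Rep(L)=\dim Z^{1}=\chi(\Sigma)$, a number we again call $d$, and
the cohomology has a basis of $\Tait(L)$ monomials. By (B), we also
have $\dim J(L)\le\Tait(L)$.

The flat solutions for the closed foam $\Sigma$ form the same manifold
$\Rep(L)$. They are regular, because the kernel $Z^{1}$ of the
linearized equations has dimension equal to the index given by (D).
Their weight is $1$. Moduli spaces of smaller formal dimension have
negative action and are empty. Hence
\begin{equation}\label{eq:flat}
     \varepsilon(pv)=\bigl\langle p,[\Rep(L)]\bigr\rangle
     \qquad\text{if } \deg p\le d .
\end{equation}
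Now form the matrix $\varepsilon(pqv)$, with $p$ and $q$ running
through the monomial basis. Its entries vanish when
$\deg p+\deg q<d$. The blocks with $\deg p+\deg q=d$ are invertible,
by Poincar\'e duality. So the matrix is invertible, and these
$\Tait(L)$ elements $pv$ are independent. By the upper bound, they are
a basis.
\end{proof}

\subsection{The sphere with four dots}\label{sec:sphere}

Let $S(m)$ be an unknotted $2$-sphere $S$ carrying $m$ dots, and
\emph{define} $P=\langle S(4)\rangle$.

\begin{proposition}\label{prop:sphere}
For $m=0,\dots,5$, the evaluations $\langle S(m)\rangle$ are
$0,0,1,0,P,0$. The element $P$ is non-zero.
\end{proposition}

\begin{proof}
The values for $m\le2$ come from \eqref{eq:flat}. With its ends
compactified, the orbifold is the connected sum of $S^{4}/V_{4}$ and
$S^{4}/(\Z/2)$, where $V_{4}$ is the Klein $4$-group. A bundle on it
is a connected sum of two bundles, each of which has integer action
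when pulled back to $S^{4}$. So $\kappa\in\frac14\Z$. By (D), all the
moduli spaces have even dimension, and the evaluations vanish for odd
$m$.

The element $P$ is computed from the $4$-dimensional moduli space $M$
of action $1/4$. Let $Z$ be a large, compact, connected region which
contains $S$ and misses the seams. A divergent sequence in $M$ must
lose all its action, either in a bubble on a seam or along an end. On
$Z$, it therefore has a subsequence converging to one of the flat
solutions, which form an $\RP^{2}$. This limit set has codimension
$2$, so $M$ is a mod $2$ pseudocycle in the space of irreducible
marked connections on $Z$. Weighted intersection numbers with $M$ thus
depend only on cohomology classes. In particular,
$P=\langle \mathsf{u}^{4},M\rangle$, where $\mathsf{u}=w_{1}(\LL_{x})$
and $x\in S$.

Take a point $y\in Z$ on the face $D_{1}$. Let $\mathbb{N}$ be the
oriented plane bundle on the space of connections whose fiber is
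$N_{1}|_{y}$, and put $\mathsf{w}=w_{2}(\mathbb{N})$. Parallel
transport from $x$ to $y$ embeds $\LL_{x}$ in $\R\oplus\mathbb{N}$.
The complement of $\LL_{x}$ has $w_{1}=\mathsf{u}$ and
$w_{2}=\mathsf{u}^{2}+\mathsf{w}$, so
\[
     \mathsf{u}(\mathsf{u}^{2}+\mathsf{w})=w_{3}(\R\oplus\mathbb{N})=0 .
\]
It follows that $P=\langle\mathsf{u}^{2}\mathsf{w},M\rangle$.

To represent $\mathsf{w}$, fix a path $\delta$ from $D_{2}$ to $y$,
lying in the marking region and missing the seams. Transport the unit
axis vector of $D_{2}$ along $\delta$, and project it to $N_{1}|_{y}$.
This defines a section $\sigma$ of $\mathbb{N}$ which does not vanish
on flat connections. We perturb it slightly if transversality requires
it.

Now translate $\delta$ far along the cylinder, away from $S$,
enlarging $Z$ accordingly. The solutions counted by
$\langle\mathsf{u}^{2}\mathsf{w},M\rangle$ break into two parts. One
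is a zero of $\sigma$ on the cylinder $\R\times(S^{3},\theta)$; it is
not flat, so it carries all the action. The other is a flat solution
counted by $\langle S(2)\rangle=1$. By gluing, $P$ is the weighted
number of zeros of $\sigma$ in the moduli space $M'$ of action $1/4$
on this cylinder. The next lemma shows that this is a sum of four
distinct monomials, and is therefore non-zero.
\end{proof}

\begin{lemma}
The moduli space $M'$ is regular and has four components, whose
weights are distinct monomials. On each component, the mod $2$ count
of zeros of $\sigma$ is $1$.
\end{lemma}

\begin{proof}
The cylinder is conformal to $(\HH\setminus0)/V_{4}$, where $V_{4}$
acts on the quaternions through conjugation by $i$, $j$ and $k$. In
the round sphere $S^{4}=\HH\cup\infty$, the closure of each face
$D_{m}$ lifts to a hemisphere of a great $2$-sphere, with boundary the
circle $\R\cup\infty$. For example, $D_{1}$ is the half-plane
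$\{a+bi : b\ge0\}$.

The instantons of action $1$ on $S^{4}$ are regular, and they are the
pull-backs of the Levi-Civita connection on $\Lambda^{-}$ by the maps
\[
     \phi(q)=(q-c)/\lambda, \qquad c\in\HH,\ \lambda>0;
\]
see \cite{AHS}. The $V_{4}$-invariant ones are those with $c\in\R$.
They have no automorphisms, so the only lift of the action to the
bundle is the natural one, and distinct markings are inequivalent. The
markings form a torsor for $H^{1}(U\setminus\theta;\F)=\F^{2}$. Thus
$M'$ consists of four copies of the half-plane of pairs $(c,\lambda)$.

A great $2$-sphere has flat normal bundle. So, along $D_{m}$, the
summand $N_{m}$ of $\Lambda^{-}$ is isomorphic to the tangent bundle
of $D_{m}$ with its connection. The Gauss--Bonnet formula for a
hemisphere gives
\begin{equation}\label{eq:GB}
        \int_{D_{m}}e(N_{m})=\pm1 .
\end{equation}
Each weight therefore has the form $T_{1}^{\pm1}T_{2}^{\pm1}T_{3}^{\pm1}$.
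A non-zero class in $H^{1}(U\setminus\theta;\F)$ is non-zero on
exactly two of the three meridians. Changing the marking by such a
class reverses two axes, and hence two exponents. So the four weights
are distinct.

The same integral counts the zeros. Take $y=i$, and let $\delta$ be
the quarter-circle from $j$ to $i$. The map
$(c,\lambda)\mapsto\phi(i)$ identifies a component of $M'$ with the
interior of $D_{1}$, and identifies $\mathbb{N}$ with
$N_{1}\subset\Lambda^{-}$. As $\phi(i)$ approaches a point of
$\partial D_{1}$, the length of $\phi(\delta)$ in the round metric
tends to zero. So $\sigma$ extends continuously to the closed
hemisphere, and its boundary value is the unit axis vector of $D_{2}$.
This is a parallel section of $N_{1}$ along $\partial D_{1}$, because
the eigenlines of $V_{4}$ are parallel along its fixed circle. The
algebraic number of zeros is therefore the integral \eqref{eq:GB},
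which is odd.
\end{proof}

\subsection{Cutting a neck}

Let $e$ and $f$ be edges of a web $K\subset\R^{3}$, possibly equal.
Suppose a $4$-ball meets $[0,1]\times K$ in two standard disks, lying
on $[0,1]\times e$ and $[0,1]\times f$. To \emph{add a tube} is to
replace these disks by the standard annulus with the same boundary.

\begin{proposition}\label{prop:relations}
On $J(K)$ we have $u_{e}^{3}=Pu_{e}$ for every edge $e$. The product
foam with a tube added between $e$ and $f$ induces the operator
\begin{equation}\label{eq:tube}
        P+u_{e}^{2}+u_{e}u_{f}+u_{f}^{2}.
\end{equation}
\end{proposition}

\begin{proof}
For the unknot, the dotted disks $v$, $uv$, $u^{2}v$ form a basis, by
Proposition~\ref{prop:necklace}. Cap them off by disks with $0$, $1$
or $2$ dots. By Proposition~\ref{prop:sphere}, the matrix of
evaluations and its inverse are
\[
   g=\begin{pmatrix}0&0&1\\0&1&0\\1&0&P\end{pmatrix},
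   \qquad
   g^{-1}=\begin{pmatrix}P&0&1\\0&1&0\\1&0&0\end{pmatrix}.
\]
So an element is determined by its three capped evaluations. For both
$u^{3}v$ and $Puv$ these are $(0,P,0)$. Hence $u^{3}v=Puv$, and
Lemma~\ref{lem:local} gives the first assertion.

For the $2$-component unlink, write the class of the annulus as
\[
       \sum_{0\le i,j\le2}c_{ij}\,u_{1}^{i}u_{2}^{j}v .
\]
Capping both ends of the annulus gives a single sphere, so its matrix
of capped evaluations is $g$. Capping a term of the sum gives two
split spheres, and their evaluations multiply, by
Lemma~\ref{lem:local} with $L=\emptyset$. Thus $g=gcg$, and
$c=g^{-1}$. Another application of Lemma~\ref{lem:local} gives
\eqref{eq:tube}.
\end{proof}

\section{Proof of the theorem}

\subsection{The edge decomposition and band moves}

Since $P\neq0$ and $u_{e}^{3}=Pu_{e}$, the operators $u_{e}^{2}/P$ are
commuting projections, and $u_{e}^{2}/P$ has the same kernel as
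$u_{e}$. We obtain a decomposition
\[
      J(K)=\bigoplus_{s}V(K,s),
\]
indexed by sets $s$ of edges. The summand $V(K,s)$ is the subspace on
which $u_{e}=0$ for $e\in s$ and $u_{e}^{2}=P$ for $e\notin s$. We
call the edges of $s$ \emph{red}.

Consider an embedded rectangle which meets $K$ in two opposite sides,
both interior to red edges. A \emph{red band move} replaces these
sides by the other two, which we color red. It produces a new pair
$(K',s')$.

\begin{lemma}\label{lem:band}
A red band move induces an isomorphism $V(K,s)\cong V(K',s')$.
\end{lemma}

\begin{proof}
Every face of the saddle cobordism meets both $K$ and $K'$, in edges
which are either all red or all not red. Since dots move within faces,
the saddle maps $V(K,s)$ to $V(K',s')$, and the reverse saddle maps
$V(K',s')$ to $V(K,s)$. In either order, the composite is a product
foam with a tube added between red edges. By \eqref{eq:tube}, it acts
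on the summand as multiplication by $P$.
\end{proof}

We call $s$ a \emph{$1$-set} if exactly one of the three edge-ends at
each vertex is red.

\begin{lemma}\label{lem:one-set}
If $V(K,s)\ne0$, then $s$ is a $1$-set.
\end{lemma}

\begin{proof}
Squaring the relation of Lemma~\ref{lem:vertex} gives
$u_{1}^{2}+u_{2}^{2}+u_{3}^{2}=0$. Each term acts on $V(K,s)$ as $0$
or $P$, so either one or three of the ends at a vertex are red. If all
three are red, make a band move between two of them, close to the
vertex. This creates a small loop, attached to the rest of the web
only by the third edge. Then $V(K,s)=0$, by (A) and
Lemma~\ref{lem:band}.
\end{proof}

The complement of a $1$-set $s$ is a union $C$ of disjoint circles
passing through all the vertices. Let $n(s)$ be the number of these
circles, and call $s$ \emph{even} if each contains an even number of
vertices. A Tait coloring consists of a $1$-set of red edges and an
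alternating coloring of each circle of $C$ by the other two colors.
Hence
\begin{equation}\label{eq:tait}
       \Tait(K)=\sum_{s\ \mathrm{even}}2^{n(s)} .
\end{equation}

\subsection{Calculation for planar webs}

\begin{proposition}\label{prop:reduce}
Let $s$ be a $1$-set in a planar web $K$. If $s$ is not even, then
$V(K,s)=0$. If $s$ is even, then $V(K,s)\cong V(L,t)$, where $L$ is a
split union of necklaces and $t$ is an even $1$-set with $n(t)=n(s)$.
\end{proposition}

\begin{proof}
Keep $C$ in the plane $z=0$ and lift the red edges above it, so that
they meet the slab $0\le z\le3$ only in vertical segments over the
vertices. On each circle of $C$, choose disjoint edges which pair off
its vertices, leaving one vertex over if their number is odd. For each
chosen edge $e$, make the red band move along $e\times[1,3]$. This
leaves a red arch over $e$, which together with $e$ bounds the bigon
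$e\times[0,1]$.

The circles of $C$ bound disjoint disks in the half-space $z\le0$.
Enlarge each disk by the bigons along its boundary, and thicken it
slightly to obtain disjoint balls. If a circle has a left-over vertex,
then the boundary of its ball meets the web in a single point. In that
case $V(K,s)=0$, by (A) and Lemma~\ref{lem:band}.

Otherwise, each ball contains a necklace, and the rest of the web is a
red link in $z>2$. Resolving a crossing in a diagram of this link is a
red band move, so further moves in $z>2$ turn it into an unlink. The
web is now a split union of necklaces, and $C$ has not changed.
Lemma~\ref{lem:band} gives the isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
First let $L$ be a split union of necklaces, and let $t$ be an even
$1$-set in $L$. By Proposition~\ref{prop:necklace}, $J(L)$ is a cyclic
module for the edge operators, and so is its summand $V(L,t)$. On this
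summand, the operators of the red edges vanish. By
Lemma~\ref{lem:vertex}, the remaining operators agree along each
complementary circle, and their squares are $P$. Thus $V(L,t)$ is a
quotient of
\[
    Q[x_{1},\dots,x_{n(t)}]\big/(x_{1}^{2}+P,\dots,x_{n(t)}^{2}+P),
\]
and has dimension at most $2^{n(t)}$. Only even $1$-sets contribute to
$J(L)$, by Lemma~\ref{lem:one-set} and Proposition~\ref{prop:reduce}.
Using Proposition~\ref{prop:necklace} and \eqref{eq:tait}, we find
\[
   \Tait(L)=\dim J(L)=\sum_{t\ \mathrm{even}}\dim V(L,t)
     \le\sum_{t\ \mathrm{even}}2^{n(t)}=\Tait(L).
\]
So $\dim V(L,t)=2^{n(t)}$ for every even $t$.

Now let $K$ be any planar web. Lemma~\ref{lem:one-set} and
Proposition~\ref{prop:reduce} show that $V(K,s)$ has dimension
$2^{n(s)}$ if $s$ is an even $1$-set, and is zero otherwise. By
\eqref{eq:tait},
\[
      \rank_{R}\Jsharp(K;\Gamma)=\dim J(K)=\Tait(K). \qedhere
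\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{AHS}
M.~F. Atiyah, N.~J. Hitchin and I.~M. Singer.
Self-duality in four-dimensional Riemannian geometry.
\emph{Proc. Roy. Soc. London Ser. A} 362 (1978), 425--461.

\bibitem{BM}
D.~Bar-Natan and S.~Morrison.
The Karoubi envelope and Lee's degeneration of Khovanov homology.
\emph{Algebr. Geom. Topol.} 6 (2006), 1459--1469.

\bibitem{Kh}
M.~Khovanov.
sl(3) link homology.
\emph{Algebr. Geom. Topol.} 4 (2004), 1045--1081.

\bibitem{KR}
M.~Khovanov and L.-H. Robert.
Foam evaluation and Kronheimer--Mrowka theories.
\emph{Adv. Math.} 376 (2021), 107433.

\bibitem{KM-tri}
P.~B. Kronheimer and T.~S. Mrowka.
Exact triangles for $\SO(3)$ instanton homology of webs.
\emph{J. Topol.} 9 (2016), 774--796.

\bibitem{KM-Tait}
P.~B. Kronheimer and T.~S. Mrowka.
Tait colorings, and an instanton homology for webs and foams.
\emph{J. Eur. Math. Soc.} 21 (2019), 55--119.

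\bibitem{KM-def}
P.~B. Kronheimer and T.~S. Mrowka.
A deformation of instanton homology for webs.
\emph{Geom. Topol.} 23 (2019), 1491--1547. arXiv:1710.05002.

\bibitem{KM-BN}
P.~B. Kronheimer and T.~S. Mrowka.
Instantons and Bar-Natan homology.
\emph{Compos. Math.} 157 (2021), 484--528. arXiv:1910.11128.

\bibitem{KM-SU3}
P.~B. Kronheimer and T.~S. Mrowka.
$\SU(3)$ instanton homology for webs and foams.
arXiv:2505.02755.

\bibitem{Lee}
E.~S. Lee.
An endomorphism of the Khovanov invariant.
\emph{Adv. Math.} 197 (2005), 554--586.

\bibitem{MV}
M.~Mackaay and P.~Vaz.
The universal $sl_{3}$-link homology.
\emph{Algebr. Geom. Topol.} 7 (2007), 1135--1169.

\end{thebibliography}

\end{document}
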